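\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\df}{\operatorname{def}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}

\begin{document}

\title[Edge-disjoint Hamilton cycles in tournaments]{The asymptotic connectivity threshold for edge-disjoint Hamilton cycles in tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f(k)$ be the least integer such that every strongly $f(k)$-connected tournament has $k$ edge-disjoint Hamilton cycles. K\"uhn, Lapinskas, Osthus and Patel proved that $f(k)$ exists, as Thomassen had conjectured, and Pokrovskiy showed that it has order $k^2$. We determine $f(k)$ asymptotically: $f(k)=k^2/2+O(k^{15/8}\log k)$. We also show that the connectivity which forces a spanning $k$-regular subdigraph is exactly $\binom{k+1}{2}$, answering a question of Kang. The proof of the main result uses median orders and a decomposition into linear forests in place of the linkage structures of earlier work.
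\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main result}
By a theorem of Camion~\cite{Camion}, a tournament has a Hamilton cycle as soon as it is strongly connected. Thomassen~\cite{Thomassen} conjectured in 1982 that sufficiently high connectivity forces any prescribed number of edge-disjoint Hamilton cycles. Write $f(k)$ for the least integer such that every strongly $f(k)$-connected tournament has $k$ such cycles. K\"uhn, Lapinskas, Osthus and Patel~\cite{KLOP} settled the conjecture by proving that
\[
(k-1)^2/4\le f(k)=O(k^2\log^2k).
\]
Pokrovskiy~\cite{Pok} removed the logarithmic factor, obtaining $f(k)\le Ck^2$ for a very large constant $C$. An example of Kang~\cite{Kang} raises the lower bound to $\binom{k+1}{2}$. We show that this lower bound is asymptotically the truth.

\begin{thm}\label{thm:main}
There is a constant $C_0$ such that for all $k\ge2$, every strongly $\lceil k^2/2+C_0k^{15/8}\log k\rceil$-connected tournament contains $k$ edge-disjoint Hamilton cycles. Hence $f(k)=(1/2+o(1))k^2$.
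\end{thm}

There is no restriction on the order of the tournament. We have not tried to optimize the exponent $15/8$.

\subsection{Spanning regular subgraphs}
The union of $k$ edge-disjoint Hamilton cycles is a spanning $k$-regular subdigraph, and the examples in~\cite{KLOP,Kang} have no such subdigraph. Kang~\cite[Section~7]{Kang} asked how much connectivity is needed to guarantee one. His example turns out to be optimal for every~$k$.

\begin{thm}\label{thm:regular}
For all $k\in\mathbb N$, every strongly $\binom{k+1}{2}$-connected tournament has a spanning $k$-regular subdigraph.
\end{thm}

We expect the threshold for Hamilton cycles to be exactly the same.

\begin{conj}\label{conj:exact}
$f(k)=\binom{k+1}{2}$ for all $k\in\mathbb N$.
\end{conj}

The case $k=1$ is Camion's theorem, and the case $k=2$ is a conjecture of Thomassen~\cite{Thomassen}. We do not prove Conjecture~\ref{conj:exact}, even for large $k$. Section~\ref{sec:remarks} describes what is missing.

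\subsection{Linkedness}
It is also shown in~\cite{KLOP} that $O(k^2\log k)$-linked tournaments have $k$ edge-disjoint Hamilton cycles. Theorem~\ref{thm:main} gives the correct constant for this problem too.

\begin{cor}\label{cor:linked}
The least $g(k)$ such that every $g(k)$-linked tournament contains $k$ edge-disjoint Hamilton cycles satisfies $g(k)=k^2/4+O(k^{15/8}\log k)$.
\end{cor}

\subsection{Related results and methods}
The proofs in~\cite{KLOP,Pok} cover the tournament by paths, once for each cycle, and join these paths through linkage structures. This loses a constant factor in two places. The Gallai--Milgram theorem supplies about $k^2$ paths altogether, which is twice what we can afford, and each linkage structure uses up many units of connectivity. We avoid both losses.

Several of our ingredients come from earlier work. Covering edges, and the use of the Gallai--Milgram theorem to avoid earlier cycles, are taken from~\cite{KLOP}. Median orders were developed as a tool by Havet and Thomass\'e~\cite{HT}, and connections by short paths in a median order appear for instance in~\cite{BM,GKS}. The splitting by residues in Section~\ref{sec:good} comes from Alon's work on linear arboricity (see~\cite[Section~5.5]{AS}). Our way of arranging paths in a cyclic order is in the spirit of Gilmore and Gomory~\cite{GG}.

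\subsection{Organization of the paper}
Section~\ref{sec:notation} fixes notation and Section~\ref{sec:sketch} outlines the main argument. In Section~\ref{sec:regular} we prove Theorem~\ref{thm:regular}, give the extremal example and deduce Corollary~\ref{cor:linked}. Section~\ref{sec:tools} contains tools. In Section~\ref{sec:one} we turn a suitable path system into one Hamilton cycle, and in Section~\ref{sec:many} we repeat this $k$ times. The path systems are constructed in Section~\ref{sec:good}.

\section{Notation}\label{sec:notation}

Paths and cycles are directed, and $\log$ is the binary logarithm. A digraph is \emph{strongly $\kappa$-connected} if it has more than $\kappa$ vertices and stays strongly connected when fewer than $\kappa$ vertices are deleted. By Menger's theorem, there are then $\kappa$ internally disjoint paths from any vertex to any other, and $\kappa$ disjoint paths from any set of size $\kappa$ to any other. In a strongly $\kappa$-connected tournament all in- and out-degrees are at least $\kappa$, so there are at least $2\kappa+1$ vertices. A digraph is \emph{$t$-linked} if it has at least $2t$ vertices and for any distinct $x_1,y_1,\dots,x_t,y_t$ there are disjoint paths from $x_i$ to $y_i$.

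We write $\Delta(D)$ for the maximum total degree of $D$, and $\Delta^0(D)$ for its largest in- or out-degree. For vertex sets $X,Y$, which may intersect, $e(X,Y)$ is the number of edges starting in $X$ and ending in $Y$. Put $d^\pm_D(X):=\sum_{v\in X}d^\pm_D(v)$. An edge $xy$ is a \emph{covering edge} for $v$ if $xv$ and $vy$ are edges.

The first vertex of a path is its \emph{tail} and the last is its \emph{head}. A single vertex counts as a path. A \emph{path system} $\cP$ is a set of vertex-disjoint paths, which we also regard as a digraph. The numbers of its tails and heads in a set $X$ are denoted by $t_\cP(X)$ and $h_\cP(X)$.

Usually the vertex set is $[n]=\{1,\dots,n\}$. Intervals such as $(x,y]$ are then sets of vertices, and the \emph{length} of an interval is its size. The \emph{span} of an edge $uv$ is $|u-v|$. The \emph{flow} of a digraph $D$ at $x$ is
\[
\phi_D(x):=d_D^+([x])-d_D^-([x]),
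\]
that is, the number of edges leaving $[x]$ minus the number entering it. For a path system,
\begin{equation}\label{eq:flow}
\phi_\cP(x)=t_\cP([x])-h_\cP([x]).
\end{equation}

We use three standard probabilistic facts (see~\cite{AS,McD}).
\begin{itemize}
\item \emph{Chernoff's bound.} For $0<\varepsilon\le1$, a binomial variable with mean $\mu$ deviates from $\mu$ by at least $\varepsilon\mu$ with probability at most $2e^{-\varepsilon^2\mu/3}$.
\item \emph{McDiarmid's inequality.} A function of $N$ independent variables, each of which affects its value by at most $c$, deviates from its mean by at least $\tau$ with probability at most $2e^{-2\tau^2/(Nc^2)}$.
\item \emph{The local lemma.} Suppose that each of finitely many events has probability at most $\eta$ and is mutually independent of all but at most $N$ others. If $e\eta(N+1)\le1$, then with positive probability none of them occurs.
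\end{itemize}

\section{Sketch of the proof of Theorem~\ref{thm:main}}\label{sec:sketch}

Order the vertices of $T$ so that as many edges as possible point forwards. In such an order, moving forwards is easy: there are many paths of length three from any vertex to any vertex at least $\ell$ places later, where $\ell$ is a little larger than $k$. So a path system can be closed into one cycle if its heads can be matched suitably to tails lying at least $\ell$ places further on. This is possible if, for each $x$, there are more heads up to $x$ than tails up to $x+\ell$. We call the number of these tails minus the number of these heads the \emph{load} at $x$. Paths running forwards raise the load and paths running backwards lower it.

Away from the two ends of the order, connectivity $\kappa$ gives $\kappa$ disjoint paths running backwards. We share their edges evenly among the $k$ future cycles, which lowers each load by about $\kappa/k$. It remains to cover almost all vertices by $k$ edge-disjoint path systems, each of load about $k/2$.

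The constant $1/2$ arises as follows. Every tournament has a subdigraph which is only $\binom{k+1}{2}$ edges short of being $k$-regular. We take such a subdigraph in every interval of a fixed length $b\gg\ell$, and average over the intervals. The result has only short edges, so it can be split into path systems by means of the local lemma, however large $T$ is. Each system receives about a $1/k$ share of the deficit $\binom{k+1}{2}$.

Each path system leaves out a sparse random set of vertices, its \emph{reservoir}, in which the connecting paths are found. The unused vertices of the reservoir are inserted into the cycle at the end. Covering edges make this possible, and since one covering edge can serve many vertices, few are needed.

\section{Regular subgraphs and an extremal example}\label{sec:regular}

Let $T$ be a tournament on $n$ vertices. By the max-flow min-cut theorem, the largest number of edges in a subdigraph $D\subseteq T$ with $\Delta^0(D)\le k$ is
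\begin{equation}\label{eq:mincut}
kn+\min_{X,Y\subseteq V(T)}\big(e(X,Y)-k(|X|+|Y|-n)\big).
\end{equation}
Note also that for all integers $c\ge0$,
\begin{equation}\label{eq:quad}
\binom c2+\binom{k+1}2-kc=\frac{(c-k)(c-k-1)}2\ge0.
\end{equation}

\begin{lem}\label{lem:almostregular}
For all $k,n\in\mathbb N$, every tournament on $n$ vertices has a subdigraph $D$ with $\Delta^0(D)\le k$ and at least $kn-\binom{k+1}2$ edges.
\end{lem}
\begin{proof}
If $c=|X\cap Y|$, then $e(X,Y)\ge\binom c2$ and $|X|+|Y|-n\le c$. Apply \eqref{eq:mincut} and~\eqref{eq:quad}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
Let $m:=\binom{k+1}2$ and let $T$ be strongly $m$-connected, of order $n$. Given $X,Y\subseteq V(T)$, put $c:=|X\cap Y|$ and $d:=n-|X\cup Y|$. By~\eqref{eq:mincut} it suffices to show that $e(X,Y)\ge k(c-d)$. We may assume that $c>0$.

Suppose that $Y\setminus X\neq\emptyset$. Take $m$ internally disjoint paths from a vertex of $X$ to a vertex of $Y\setminus X$. At least $m-d$ of them lie in $X\cup Y$, and each of these has an edge from $X$ to $Y\setminus X$. By~\eqref{eq:quad},
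\[
e(X,Y)\ge\binom c2+m-d\ge kc-d\ge k(c-d).
\]
The case $X\setminus Y\ne\emptyset$ is symmetric. Finally, let $X=Y$. Since $n\ge2k+1$, we have $c-d=2c-n\le2c-2k-1$. Thus
\[
e(X,Y)-k(c-d)\ge\binom c2-k(2c-2k-1)=\frac{(c-2k)(c-2k-1)}2\ge0.\qedhere
\]
\end{proof}

The next example is a variant of those in~\cite{KLOP,Kang}. We include it because we also need its linkedness.

\begin{prop}\label{prop:example}
Let $k\ge2$ and $m:=\binom{k+1}2$. There are arbitrarily large tournaments which are strongly $(m-1)$-connected and $\lfloor(m-1)/2\rfloor$-linked, but have no spanning $k$-regular subdigraph.
\end{prop}
\begin{proof}
Take disjoint sets $A,S,B$ with $|S|=k$ and with $A,B$ large. On each of $A$ and $B$ place a tournament with at least $10m$ paths of length two from any vertex to any other; a random tournament will do. Place any tournament on $S$. Direct all edges from $A$ to $S$, from $S$ to $B$ and from $A$ to $B$, except for a matching $M$ of $m-1$ edges directed from $B$ to $A$.

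For $X=B\cup S$ and $Y=A\cup S$ we have $e(X,Y)=\binom k2+m-1=k^2-1$ and $|X|+|Y|-n=k$. So by~\eqref{eq:mincut} there is no spanning $k$-regular subdigraph. If at most $m-2$ vertices are deleted, then $A$ and $B$ remain strongly connected and an edge of $M$ survives. Hence the tournament is strongly $(m-1)$-connected.

Now consider $t\le(m-1)/2$ pairs $(x,y)$ of terminals, all distinct. Call a pair \emph{hard} if $x\notin A$ and $y\notin B$. Share a unit of weight equally among the terminals on each edge of $M$ that contains a terminal. A hard pair with a terminal of weight $1$ is assigned the edge of $M$ through that terminal. Suppose that $s$ hard pairs remain. Each of them has weight at most $1$, so at most $2t-s$ edges of $M$ contain terminals. We may therefore assign distinct terminal-free edges of $M$ to these $s$ pairs. The pairs can now be joined greedily by disjoint paths with at most six vertices each, using the paths of length two inside $A$ and $B$. Each hard pair uses its assigned edge, and the other pairs need no edge of~$M$.
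\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:linked}]
A $t$-linked digraph is strongly $(2t-1)$-connected, since any $2t-2$ vertices can be avoided by making them the terminals of $t-1$ pairs. So the upper bound follows from Theorem~\ref{thm:main}. The lower bound is Proposition~\ref{prop:example}.
\end{proof}

\section{Median orders and equitable partitions}\label{sec:tools}

A \emph{median order} of a tournament is an ordering of its vertices with the largest possible number of forward edges. From now on $T$ is a tournament on $[n]$ for which $1,\dots,n$ is a median order.

\begin{lem}\label{lem:half}
Let $I$ be an interval and $X\subseteq I$. Among the pairs $x<y$ with $x\in X$ and $y\in I\setminus X$, at least half satisfy $xy\in E(T)$. In particular, for $u<v$, at least half of the vertices of $(u,v]$ are out-neighbours of $u$, and at least half of the vertices of $[u,v)$ are in-neighbours of $v$.
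\end{lem}
\begin{proof}
Rearrange $I$ so that $I\setminus X$ precedes $X$, keeping the order within each of these sets. This reverses exactly the pairs in question, and it cannot increase the number of forward edges. For the last assertion take $I=[u,v]$, and $X=\{u\}$ or $X=I\setminus\{v\}$.
\end{proof}

\begin{lem}\label{lem:median}
The following hold for all sufficiently large $s$.
\begin{enumerate}
\item[(i)] If $v-u=s+1$, then at least $s^2/30000$ edges $ab$ of $T[(u,v)]$ satisfy $ua,bv\in E(T)$.
\item[(ii)] If $s<v\le n-s$, then $v$ has at least $s^2/10$ covering edges in $T[[v-s,v+s]]$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Let $I:=(u,v)$, $X:=N^+(u)\cap I$ and $Y:=N^-(v)\cap I$. If $|X\cap Y|\ge s/100$, the edges inside $X\cap Y$ suffice. So assume otherwise. As $|X|,|Y|\ge s/2$, we have $|I\setminus(X\cup Y)|\le|X\cap Y|<s/100$. By Lemma~\ref{lem:half}, the first half of $I$ contains at least $0.24s$ vertices of $X$, and the second half contains at least $0.24s$ vertices of $Y\setminus X$. By the same lemma, there are at least $(0.24s)^2/2>s^2/50$ edges from $X$ to $I\setminus X$. At most $s^2/100$ of them end outside~$Y$.

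(ii) Let $I:=[v-s,v+s]$ and $X:=(N^-(v)\cap I)\cup\{v\}$. At least $s/2$ vertices of $X$ precede $v$, and at least $s/2$ vertices of $I\setminus X$ follow $v$. So there are at least $s^2/8$ edges from $X$ to $I\setminus X$. All but at most $2s$ of them are covering edges for~$v$.
\end{proof}

The next lemma is a case of de Werra's theorem on equitable colourings~\cite{dW}.

\begin{lem}\label{lem:equitable}
Let $D$ be a digraph on a subset of $[n]$, possibly with parallel edges, and let $s\in\mathbb N$. Then $D$ splits into $s$ edge-disjoint spanning subdigraphs such that each of them, $D'$ say, has the following properties.
\begin{enumerate}
\item[(i)] $\Delta^0(D')\le\lceil\Delta^0(D)/s\rceil$, and of any $s$ or fewer parallel edges forming a parallel class of $D$, at most one lies in $D'$.
\item[(ii)] $|\phi_{D'}(x)-\phi_D(x)/s|\le2$ for all $x$.
\item[(iii)] $|d^\pm_{D'}(J)-d^\pm_D(J)/s|\le2$ for all intervals $J$.
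\end{enumerate}
\end{lem}
\begin{proof}
Consider two families of edge sets. The first consists of the parallel classes, the sets of edges starting at a given vertex, and the sets of edges starting in $[x]$, for $x\in[n]$. The second consists of the sets of edges ending at a given vertex, and the sets of edges ending in $[x]$. Each family is laminar, that is, any two of its members are nested or disjoint. The incidence matrix of the union of two laminar families is totally unimodular (see~\cite[Chapter~41]{Schrijver}). So the constant vector $1/s$ can be rounded to an edge set which meets each member $E$ of either family in $\lfloor|E|/s\rfloor$ or $\lceil|E|/s\rceil$ edges. Removing this set and using induction on $s$, we obtain $s$ parts which all have this property. It implies (i)--(iii).
\end{proof}

We also need the Gallai--Milgram theorem~\cite{GM}.

\begin{thm}\label{thm:GM}
The vertices of a digraph with independence number $\alpha$ can be covered by at most $\alpha$ vertex-disjoint paths.
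\end{thm}

\section{Finding a single Hamilton cycle}\label{sec:one}

In Sections~\ref{sec:one}--\ref{sec:good}, $C$ is a sufficiently large absolute constant, $k$ is sufficiently large compared with $C$, and $n\ge k^2$. Constants implicit in $O(\cdot)$ and $\Omega(\cdot)$ are absolute; in particular, they do not depend on $C$. Set
\[
q:=\Big\lfloor\frac{k^{1/8}}{\log k}\Big\rfloor,\qquad
\ell:=\lceil k^{9/8}\rceil,\qquad
z:=\lfloor10^{-7}\ell\rfloor,\qquad
\kappa_0:=\Big\lceil\frac{k^2}2+\frac{Ck^2}q\Big\rceil .
\]
We shall often use that $k=o(z/q)$. Let $U^-:=[z+\ell]$ and $U^+:=(n-z-\ell,n]$. For $0\le x\le n-\ell$, the \emph{load} of a path system $\cP$ at $x$ is
\begin{equation}\label{eq:load}
\lambda_\cP(x):=t_\cP([x+\ell])-h_\cP([x])=\phi_\cP(x)+t_\cP((x,x+\ell]).
\end{equation}

\begin{defn}
A set $W\subseteq[n]$ is a \emph{reservoir} if the following hold.
\begin{enumerate}
\item[(W1)] $\big||W\cap J|-|J|/q\big|\le k/q$ for every interval $J$ of length at most $\ell$.
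\item[(W2)] Whenever $\ell\le v-u\le3\ell$, at least $10^{-5}\ell^2/q^2$ edges $ab$ of $T[W\cap(u,v)]$ satisfy $ua,bv\in E(T)$.
\item[(W3)] Each $v\in(z,n-z]$ has at least $z^2/(20q^2)$ covering edges with both ends in $W\cap[v-z,v+z]$.
\item[(W4)] Each vertex of $U^-$ has at least $k^{3/2}$ in-neighbours in $W\cap(\kappa_0,n-3\ell]$. Each vertex of $U^+$ has at least $k^{3/2}$ out-neighbours in $W\cap(3\ell,n-\kappa_0]$.
\end{enumerate}
\end{defn}

\begin{defn}
A \emph{frame} for $W$ is a path system $\cP=\cL\,\dot\cup\,\cB$ in $T$ such that the following hold.
\begin{enumerate}
\item[(P1)] $V(\cL)=[n]\setminus(W\cup V(\cB))$, and each path of $\cL$ lies in an interval of length at most $n/2$.
\item[(P2)] $V(\cB)$ is disjoint from $U^-\cup U^+$, and $|V(\cB)\cap J|\le2|J|/k+4$ for every interval $J$.
\item[(P3)] $|\phi_\cP(x)|$, $t_\cP(J)$ and $h_\cP(J)$ are at most $10k$, for all $x$ and all intervals $J$ of length at most $\ell$.
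\item[(P4)] For $0\le x\le n-\ell$,
\[
\lambda_\cP(x)\le\frac k2-\frac{\min\{x,n-x,\kappa_0\}}k+\frac{Ck}{2q}.
\]
\end{enumerate}
\end{defn}

In the following lemma, $G$ plays the role of the edges needed for the other cycles.

\begin{lem}\label{lem:one}
Let $W$ be a reservoir and $\cP$ a frame for $W$. Let $G\subseteq T$ satisfy $\Delta(G)\le4k$ and $\Delta(G[W])\le5k/q$. Then $T$ has a Hamilton cycle in which every edge either belongs to $\cP$, or lies outside $G$ and has an endvertex in $W$.
\end{lem}
\begin{proof}
Call an edge \emph{free} if it is not in $G$. We modify $\cP$ in five steps, only ever adding free edges with an endvertex in $W$. A vertex is \emph{used} if it has already been incorporated. By (P1) and (P2), initially all vertices outside $W$ are used, and
\begin{equation}\label{eq:sparse}
\begin{gathered}
\text{each interval of length at most $3\ell$ contains}\\
\text{$O(k)$ used vertices of $W\cap(z,n-z]$.}
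\end{gathered}
\end{equation}
This will remain true in Steps 1--4.

Partition $(z,n-z]$ into intervals of length between $z/2$ and $z$, called \emph{cells}. For a cell $J$, let $J^*$ be the set of vertices at distance at most $z$ from $J$ in the order.

\medskip\noindent
\textbf{Claim.} \emph{Let $J$ be a cell such that only $O(k)$ vertices of $W\cap J^*$ are used. Then there is a matching $M_J$ of $\lceil4000k/q\rceil$ free edges on unused vertices of $W\cap J^*$ which contains more than $5k/q$ covering edges for each $v\in J$.}

\smallskip
Choose the edges one at a time, each uniformly at random from the free edges on those vertices of $W\cap J^*$ that are still unused. By (W1) we have $|W\cap J^*|\le4z/q$. So $W\cap J^*$ spans at most $8z^2/q^2$ edges, of which only $O(kz/q)=o(z^2/q^2)$ are unavailable at any time. By (W3), whatever the earlier choices were, the next edge is a covering edge for a given $v\in J$ with probability at least $1/200$. By Chernoff's bound, $v$ ends up with at most $5k/q$ covering edges with probability $e^{-\Omega(k/q)}$. A union bound over $v\in J$ proves the claim.

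\medskip\noindent
\textbf{Step 1: covering the ends of the reservoir.}
Apply the claim in turn to each cell $J$ meeting $[2\ell]\cup(n-2\ell,n]$, and add the edges of $M_J$ to the system as paths. By (W1), at least $z/q-O(k/q)\ge k$ vertices of $W\cap[z]$ are still unused. The free edges on these vertices form a digraph with independence number at most $5k/q+1\le k$. By Theorem~\ref{thm:GM}, after deleting some edges if necessary, we can cover these vertices by a system $\cS^-$ of exactly $k$ paths of free edges. Cover the unused vertices of $W\cap(n-z,n]$ by $k$ paths $\cS^+$ in the same way. Add $\cS^-$ and $\cS^+$ to the system. All vertices added in this step lie in $[3\ell]\cup(n-3\ell,n]$.

\medskip\noindent
\textbf{Step 2: removing tails from $U^-$ and heads from $U^+$.}
Call a path of the present system \emph{outer} if its tail is in $U^-$ or its head is in $U^+$. By (P3) there are $O(k)$ outer paths. By (P1) and (P2), none of them belongs to $\cB$, and none has both its tail in $U^-$ and its head in $U^+$. Every used vertex of $W\cap(3\ell,n-3\ell]$ lies on $\cB$.

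Consider the tails $v\in U^-$ one by one. Choose an in-neighbour $u\in W\cap(\kappa_0,n-3\ell]$ of $v$, not chosen before, such that $uv$ is free and $u$ has no successor on $\cB$ lying in $[\kappa_0]$. By (P2) these conditions exclude $O(k)$ vertices, so $u$ exists by (W4). Delete the edge leaving $u$ in the present system, if there is one, and add $uv$. One of three things happens:
\begin{itemize}
\item $u$ was unused, and the tail $v$ is replaced by the tail $u>\kappa_0$;
\item $u$ had a successor $u^+$, and the tail $v$ is replaced by the tail $u^+>\kappa_0$;
\item $u$ was a head, and both the tail $v$ and the head $u>\kappa_0$ disappear.
\end{itemize}
In each case the load at $x\ge z$ does not increase, and it drops by one if also $x+\ell\le\kappa_0$.

Treat the heads $v\in U^+$ symmetrically. Choose a new out-neighbour $w\in W\cap(3\ell,n-\kappa_0]$ such that $vw$ is free and $w$ has no predecessor on $\cB$ lying in $(n-\kappa_0,n]$. Delete the edge entering $w$, if there is one, and add $vw$. The load at $x\le n-z-\ell$ does not increase, and it drops by one if also $x\ge n-\kappa_0$.

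We have deleted only edges of $\cB$. Each new edge extends an outer path, and each outer path is extended at one end only, so no cycle has been created. There is now no tail in $U^-$ and no head in $U^+$.

\medskip\noindent
\textbf{Step 3: the remaining covering edges.}
Apply the claim to all other cells $J$ in turn, and add the matchings $M_J$. They avoid $U^-\cup U^+$. Let $\cQ$ be the resulting path system. Any interval of length $O(\ell)$ meets $O(1)$ of the sets $J^*$, and Step~2 consisted of $O(k)$ operations. So \eqref{eq:sparse} still holds, and by (P3),
\begin{equation}\label{eq:Qbounds}
|\phi_\cQ(x)|=O(k)\quad\text{and}\quad h_\cQ(I)=O(k)
\end{equation}
for all $x$ and all intervals $I$ of length at most $3\ell$.

We next show that
\begin{equation}\label{eq:negative}
\lambda_\cQ(x)<0\qquad\text{for }z\le x\le n-z-\ell.
\end{equation}
For such $x$, the systems $\cS^\pm$ contribute nothing to the load when they are added, and the matchings contribute $O(k/q)$. Suppose first that $x+\ell\le\kappa_0$ or $x\ge n-\kappa_0$. Then Step~2 lowered the load by at least $k$, because it treated all tails of $\cS^-$ and all heads of $\cS^+$. So \eqref{eq:negative} follows from (P4). Otherwise $\min\{x,n-x,\kappa_0\}\ge\kappa_0-\ell$, and (P4) gives
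\[
\lambda_\cQ(x)\le\frac k2-\frac{\kappa_0-\ell}k+\frac{Ck}{2q}+O\Big(\frac kq\Big)\le-\frac{Ck}{2q}+O\Big(\frac kq\Big)<0.
\]

\medskip\noindent
\textbf{Step 4: joining the paths into a cycle.}
Let $t_1<\dots<t_N$ be the tails and $h_1<\dots<h_N$ the heads of $\cQ$. Then
\begin{equation}\label{eq:gap}
h_{\min\{i+1,N\}}\le t_i-\ell\qquad\text{for all }i\in[N].
\end{equation}
Indeed, $x:=t_i-\ell$ exceeds $z$, since $t_i\notin U^-$. If $x>n-z-\ell$, then all heads lie in $[x]$. Otherwise \eqref{eq:negative} gives $h_\cQ([x])>t_\cQ([t_i])=i$.

We first join heads to tails by auxiliary edges, called \emph{links}. Let $i=1,\dots,N-1$ in turn. Two of $h_1,\dots,h_{i+1}$ have no link yet, and at most one of these is the head of the path that now starts at $t_i$. Link another one to $t_i$. After these $N-1$ links a single path remains, with tail $t_N$, and we link its head to $t_N$. This gives one cycle, and by~\eqref{eq:gap} every link $ht$ satisfies $t-h\ge\ell$.

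All links point forwards. So by~\eqref{eq:flow}, the number of links $ht$ with $h\le x<t$ is $-\phi_\cQ(x)$. By~\eqref{eq:Qbounds}, any interval of length at most $3\ell$ therefore meets $[h,t]$ for only $O(k)$ links $ht$. We shall replace each link $ht$ by a path whose interior lies in $W\cap(h,t)$ and has $O(1)$ vertices in any such interval. Thus \eqref{eq:sparse} is preserved throughout.

Given a link $ht$, set $w_0:=h$. As long as $t-w_i>3\ell$, choose an unused vertex $w_{i+1}\in W\cap(w_i+\ell,w_i+2\ell]$, using (W1) and~\eqref{eq:sparse}. End the sequence with $t$. Consecutive terms $u<v$ satisfy $\ell\le v-u\le3\ell$, and we join them as follows.

By (W1), the set $W\cap(u,v)$ has at most $4\ell/q$ vertices, and at most $2z/q$ of them lie outside $(z,n-z]$. So at most $2z/q+O(k)\le3z/q$ of its vertices are used or are adjacent in $G$ to $u$ or $v$. These vertices meet at most $12z\ell/q^2\le2\cdot10^{-6}\ell^2/q^2$ edges of $T[W\cap(u,v)]$. Moreover, only $O(k\ell/q^2)=o(\ell^2/q^2)$ edges of $T[W\cap(u,v)]$ are not free. By (W2), there is a path $uabv$ of free edges with $a,b\in W\cap(u,v)$ unused.

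Doing this for all links gives a cycle $H$ in $T$ which contains $\cQ$.

\medskip\noindent
\textbf{Step 5: inserting the remaining vertices.}
The vertices missed by $H$ lie in $W\cap(z,n-z]$. We insert them one at a time. For each edge $xy$ of each matching $M_J$, we maintain a segment $P_{xy}$ of the cycle which runs from $x$ to $y$ inside $W$. These segments are vertex-disjoint, and initially $P_{xy}=xy$.

Let $v$ be a missed vertex. More than $5k/q$ of the edges $xy$ are covering edges for $v$. As $\Delta(G[W])\le5k/q$, for one of them all edges between $v$ and $P_{xy}$ are free. This segment starts with an in-neighbour of $v$ and ends with an out-neighbour of $v$. Since $T$ is a tournament, it has an edge $x'y'$ with $x'v,vy'\in E(T)$. Replace $x'y'$ by $x'vy'$. When all missed vertices have been inserted, we have the required Hamilton cycle.
\end{proof}

\section{Finding many edge-disjoint Hamilton cycles in a good tournament}\label{sec:many}

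\begin{defn}
We call $T$ \emph{good} if there are disjoint reservoirs $W_1,\dots,W_q$, a map $j\colon[k]\to[q]$ and edge-disjoint path systems $\cP_1,\dots,\cP_k$ such that the following hold.
\begin{enumerate}
\item[(G1)] Each $\cP_i$ is a frame for $W_{j(i)}$.
\item[(G2)] The map $j$ takes each value at most $2k/q$ times.
\item[(G3)] The digraph $\cP_1\cup\dots\cup\cP_k$ induces a digraph of maximum total degree at most $2$ on each of $W_1,\dots,W_q$.
\end{enumerate}
\end{defn}

\begin{lem}\label{lem:many}
If $T$ is good, then it contains $k$ edge-disjoint Hamilton cycles.
\end{lem}
\begin{proof}
We construct Hamilton cycles $H_1,\dots,H_k$ in turn. Let
\[
G_i:=\cP_1\cup\dots\cup\cP_k\cup H_1\cup\dots\cup H_{i-1}.
\]
We require every edge of $H_i$ to belong to $\cP_i$, or else to lie outside $G_i$ and have an endvertex in $W_{j(i)}$. Such cycles are edge-disjoint.

Suppose that $H_1,\dots,H_{i-1}$ have been found. Clearly $\Delta(G_i)\le4k$. An edge of $H_{i'}$ which is not in $\cP_{i'}$ can lie inside $W_{j(i)}$ only if $j(i')=j(i)$. So (G2) and (G3) give $\Delta(G_i[W_{j(i)}])\le2+4k/q\le5k/q$. Now Lemma~\ref{lem:one} provides $H_i$.
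\end{proof}

\section{Highly connected tournaments are good}\label{sec:good}

Throughout this section $T$ is strongly $\kappa$-connected, where
\[
\kappa:=\kappa_0+\lceil k^2/q\rceil.
\]
In particular $n>2\kappa>k^2$. We set
\[
b:=q\ell\qquad\text{and}\qquad K:=\lceil(1+3/q)k\rceil,
\]
so that $b=O(k^{5/4}/\log k)$. For a digraph $D$ with $\Delta^0(D)\le K$ and a set $X$, define the \emph{deficits}
\[
\df_D^\pm(X):=\sum_{v\in X\cap V(D)}\big(K-d_D^\pm(v)\big).
\]

We begin with the edges which will form the parts $\cB$ of the frames.

\begin{lem}\label{lem:back}
There is a path system $B$ in $T-(U^-\cup U^+)$ whose edges can be partitioned into path systems $\cB_1,\dots,\cB_k$, each satisfying (P2) and
\[
\phi_{\cB_i}(x)=-\frac{\min\{x,n-x,\kappa\}}k+O\Big(\frac kq\Big)\qquad\text{for all }0\le x\le n.
\]
\end{lem}
\begin{proof}
Take $\kappa$ disjoint paths from the last $\kappa$ vertices to the first $\kappa$ vertices. By~\eqref{eq:flow}, their flow at $x$ is $-\min\{x,n-x,\kappa\}$. Obtain $B$ by deleting the vertices of $U^-\cup U^+$. This changes each flow by $O(\ell)$. Split $B$ into $k$ parts by Lemma~\ref{lem:equitable}, and discard the isolated vertices of each part. The assertions follow from (ii) and (iii) of that lemma.
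\end{proof}

Fix $B$ and $\cB_1,\dots,\cB_k$. Next we find an almost $K$-regular subdigraph whose edges are short.

\begin{lem}\label{lem:template}
There is a spanning subdigraph $F\subseteq T$, edge-disjoint from $B$, with the following properties.
\begin{enumerate}
\item[(F1)] $\Delta^0(F)\le K$, and every edge of $F$ has span less than $b$.
\item[(F2)] $|\phi_F(x)|\le k^2$ for all $x$, and $\df^\pm_F(J)\le k^2$ for all intervals $J$ of length at most $\ell$.
\item[(F3)] $\phi_F(x)+\df_F^-((x,x+\ell])\le k^2/2+O(k^2/q)$ for $0\le x\le n-\ell$.
\end{enumerate}
\end{lem}
\begin{proof}
Put $m:=\binom{K+1}2=k^2/2+O(k^2/q)$. For $-b<i<n$ let $I_i:=(i,i+b]\cap[n]$. Every vertex lies in exactly $b$ of these intervals. By Lemma~\ref{lem:almostregular}, there is $D_i\subseteq T$ with vertex set $I_i$ such that $\Delta^0(D_i)\le K$ and
\[
\df^+_{D_i}(I_i)=\df^-_{D_i}(I_i)\le m.
\]
Note that $\phi_{D_i}(x)=\df^-_{D_i}([x])-\df^+_{D_i}([x])$. So $|\phi_{D_i}(x)|\le m$, and $\phi_{D_i}(x)=0$ unless $x,x+1\in I_i$. Also
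\[
\phi_{D_i}(x)+\df^-_{D_i}((x,x+\ell])=\df^-_{D_i}([x+\ell])-\df^+_{D_i}([x])\le m,
\]
and the left-hand side is zero unless $I_i$ meets $(x,x+\ell]$. An interval of length at most $\ell$ meets at most $b+\ell=(1+1/q)b$ of the $I_i$.

Let $D$ be the union of the $D_i$, with edges counted with multiplicity. Then $\Delta^0(D)\le bK$ and all multiplicities are at most $b$. Split $D$ into $b$ parts by Lemma~\ref{lem:equitable}, and let $F'$ be one of them. It has no parallel edges and satisfies (F1). Up to an error of $2$, its flows, and its deficits on intervals, are $1/b$ times the sums of those of the $D_i$. Hence $|\phi_{F'}(x)|$, $\df_{F'}^\pm(J)$ and the left-hand side of (F3) for $F'$ are all at most $(1+1/q)m+4$.

Obtain $F$ from $F'$ by deleting the edges of $B$. As $\Delta^0(B)\le1$, this changes each of these quantities by $O(b)=O(k^2/q)$.
\end{proof}

We now choose the reservoirs and split most of $F$ into path systems. Put $\theta:=(1-1/q)/K$, and note that $\theta\le1/k$.

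\begin{lem}\label{lem:forests}
There are disjoint reservoirs $W_1,\dots,W_q$, a map $j\colon[k]\to[q]$ satisfying (G2), and edge-disjoint path systems $L_1,\dots,L_k\subseteq F$ such that the following hold for all $i\in[k]$.
\begin{enumerate}
\item[(L1)] $V(L_i)=[n]\setminus W_{j(i)}$, every path of $L_i$ has at most $2k^{1/4}$ vertices, and no edge of $L_i$ lies inside one of $W_1,\dots,W_q$.
\item[(L2)] For all $x$ and all intervals $J$ of length at most $\ell$,
\begin{align*}
\phi_{L_i}(x)&=\theta\,\phi_F(x)+O(k/q),\\
t_{L_i}(J)&=\theta\df_F^-(J)+O(k/q),\\
h_{L_i}(J)&=\theta\df_F^+(J)+O(k/q).
\end{align*}
\end{enumerate}
\end{lem}
\begin{proof}
Fix a prime $p$ with $k^{1/4}\le p\le2k^{1/4}$. Give each vertex $v$ a label $(\alpha(v),\beta(v))\in\mathbb Z_p\times[q]$, uniformly and independently at random. Let $W_s:=\beta^{-1}(s)$ for $s\in[q]$. For $d\in[p-1]$, let $s(d)\in[q]$ be congruent to $d$ modulo $q$. Define $F_d$ to be the digraph on $[n]\setminus W_{s(d)}$ consisting of those edges $uv$ of $F$ inside this set for which
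\[
\alpha(v)=\alpha(u)+d,\qquad\alpha(v)\ne0,\qquad\beta(u)\ne\beta(v).
\]
The $F_d$ are edge-disjoint. Along a walk in $F_d$, the value of $\alpha$ advances by $d$ at each step and never arrives at $0$. Since $p$ is prime, $F_d$ is acyclic and its paths have at most $p$ vertices. Set
\begin{gather*}
\rho:=\frac1p\Big(1-\frac2q\Big),\qquad
\pi:=\rho\Big(1-\frac1p\Big)\Big(1-\frac1q\Big),\\
r:=\Big\lceil\Big(1+\frac1p\Big)\rho K\Big\rceil,\qquad
\tau:=k\sqrt b\log k.
\end{gather*}
Each edge of $F$ lies in $F_d$ with probability $\pi$. We claim that the labels can be chosen so that the following hold for all $d$, all $x$ and all intervals $J$ of length at most $\ell$.
\begin{enumerate}
\item[(a)] $\Delta^0(F_d)\le r$.
\item[(b)] $|\phi_{F_d}(x)-\pi\phi_F(x)|\le\tau$ and $|d^\pm_{F_d}(J)-\pi d_F^\pm(J)|\le\tau$.
\item[(c)] Each $W_s$ is a reservoir.
\end{enumerate}
We regard each individual inequality in (a), (b) and (W1)--(W4) as a separate requirement, and bound the probability that it fails.

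For (a), condition on the label of a vertex $v$. Each edge of $F$ at $v$ then lies in $F_d$ independently with probability at most $\rho$. By Chernoff's bound, the in- or out-degree of $v$ exceeds $r$ with probability $e^{-\Omega(k/p^3)}=e^{-\Omega(k^{1/4})}$.

By (F1), each quantity in (b) depends on the labels in an interval of length at most $3b$, and one label affects it by at most $2K$. So by McDiarmid's inequality, the failure probability is $e^{-\Omega(\log^2k)}$.

For (W1), McDiarmid's inequality gives failure probability $e^{-\Omega(k^2/(q^2\ell))}$. By Lemma~\ref{lem:median}, the counts in (W2) and (W3) have means at least twice the required values. They depend on $O(\ell)$ labels, each affecting them by $O(\ell)$. So the failure probability is $e^{-\Omega(\ell/q^4)}$.

For (W4), each $v\in U^-$ has at least $\kappa-\kappa_0-3\ell\ge\lceil k^2/(2q)\rceil$ in-neighbours in $(\kappa_0,n-3\ell]$. Fix exactly $\lceil k^2/(2q)\rceil$ of them in advance, and require $k^{3/2}$ of these to lie in $W_s$. By Chernoff's bound, this fails with probability $e^{-\Omega(k^2/q^2)}$. The vertices of $U^+$ are treated in the same way.

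Thus every requirement fails with probability $e^{-\Omega(\log^2k)}$ and depends on at most $k^2$ labels. Moreover, each label is involved in only $k^{O(1)}$ requirements. Indeed, there are $O(q\ell)$ requirements of type (W4) altogether, and each of the others concerns an interval of length at most $3b$, with $k^{O(1)}$ requirements for each such interval. The local lemma now proves the claim. Fix labels satisfying (a)--(c).

Split each $F_d$ into $r$ spanning parts by Lemma~\ref{lem:equitable}. By (a), each part has all in- and out-degrees at most one. Being acyclic, it is a path system. The number of parts is
\[
(p-1)r\ge(1-1/p^2)(1-2/q)(1+3/q)k\ge k.
\]
Let $L_1,\dots,L_k$ be any $k$ of them, and put $j(i):=s(d)$ if $L_i$ is a part of $F_d$. The map $j$ takes each value at most $\lceil p/q\rceil r\le2k/q$ times, and (L1) holds by construction.

To check (L2), observe that
\[
\frac\pi r=\Big(1+O\Big(\frac1p\Big)\Big)\theta,\qquad
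\frac\tau r=O(p\sqrt b\log k)=O\Big(\frac kq\Big),\qquad
\frac\ell p=O\Big(\frac kq\Big).
\]
By Lemma~\ref{lem:equitable}, (b) and (F2),
\[
\phi_{L_i}(x)=\frac\pi r\phi_F(x)+O(k/q)=\theta\phi_F(x)+O(k/q).
\]
Since $d_F^\pm(J)\le K\ell$, we get $d^\pm_{L_i}(J)=\theta d_F^\pm(J)+O(k/q)$ in the same way. By (W1), $|J\setminus W_{j(i)}|=\theta K|J|+O(k/q)$. Hence
\[
t_{L_i}(J)=|J\setminus W_{j(i)}|-d^-_{L_i}(J)=\theta\df_F^-(J)+O(k/q),
\]
and similarly for $h_{L_i}(J)$.
\end{proof}

\begin{lem}\label{lem:good}
The tournament $T$ is good.
\end{lem}
\begin{proof}
Take the objects given by Lemmas~\ref{lem:back}--\ref{lem:forests}. Let $\cL_i:=L_i-V(\cB_i)$ and $\cP_i:=\cL_i\,\dot\cup\,\cB_i$. These path systems are edge-disjoint, because $F$ and $B$ are. We already have (G2). By (L1), any edge of a $\cP_i$ that lies inside a reservoir belongs to $B$, which gives (G3).

It remains to show that $\cP_i$ is a frame for $W_{j(i)}$. Each path of $\cL_i$ lies in an interval of length at most $2k^{1/4}b\le n/2$, so (P1) holds. Property (P2) is part of Lemma~\ref{lem:back}.

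By (P2), any interval of length $O(b)$ contains $O(b/k)=O(k/q)$ vertices of $\cB_i$. The edges of $L_i$ have span less than $b$. So deleting $V(\cB_i)$ from $L_i$ changes each flow by $O(k/q)$, and creates $O(k/q)$ new heads and tails in any interval $J$ of length at most $\ell$. Together with (L2) and Lemma~\ref{lem:back}, this gives
\begin{align*}
\phi_{\cP_i}(x)&=\theta\phi_F(x)-\min\{x,n-x,\kappa\}/k+O(k/q),\\
t_{\cP_i}(J)&\le\theta\df_F^-(J)+O(k/q),\\
h_{\cP_i}(J)&\le\theta\df_F^+(J)+O(k/q).
\end{align*}
Now (P3) follows from (F2), as $\theta\le1/k$ and $\kappa\le k^2$. Finally, \eqref{eq:load} and (F3) give
\[
\lambda_{\cP_i}(x)\le\frac k2-\frac{\min\{x,n-x,\kappa\}}k+O\Big(\frac kq\Big).
\]
Since $\kappa\ge\kappa_0$ and the implicit constant does not depend on $C$, this yields (P4) when $C$ is large enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $C$ as above. For all sufficiently large $k$, Lemmas~\ref{lem:many} and~\ref{lem:good} show that
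\[
f(k)\le\kappa\le k^2/2+2(C+1)k^{15/8}\log k.
\]
As $f$ is non-decreasing, the finitely many remaining values of $k$ are covered by increasing $C_0$. The lower bound $f(k)\ge\binom{k+1}2$ follows from Proposition~\ref{prop:example}.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\subsection{Eliminating the error term}
Suppose that the matching $M$ in Proposition~\ref{prop:example} is given one more edge. The tournament becomes strongly $\binom{k+1}2$-connected, and $e(B\cup S,A\cup S)=k^2$. So any $k$ edge-disjoint Hamilton cycles must use every edge inside $S$, whichever tournament was placed there. A proof of Conjecture~\ref{conj:exact} therefore has to produce exact decompositions of some parts of the tournament. Our argument is only approximate, since Lemma~\ref{lem:forests} discards a proportion of order $1/q$ of the edges of $F$.

\subsection{Lower connectivity}
Theorems~\ref{thm:main} and~\ref{thm:regular} show that, asymptotically, $k$ edge-disjoint Hamilton cycles need no more connectivity than a spanning $k$-regular subdigraph does. This supports the suggestion in~\cite{KLOP} that the latter is the real obstacle. It is natural to ask whether there is a constant $C$ such that every strongly $Ck$-connected tournament with a spanning $k$-regular subdigraph has $k$ edge-disjoint Hamilton cycles. By Theorem~\ref{thm:regular}, a positive answer would prove Conjecture~\ref{conj:exact} for all large~$k$.

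\end{document}
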